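# A short proof of the interface diffusion limit for the singular stochastic Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Zhou proved that the interface of the Wick-ordered one-dimensional Allen–Cahn equation, driven by half a derivative of space-time white noise, converges to a diffusion. We give a short, self-contained proof of their theorem in its full generality, and we obtain a rate of convergence. We follow the interface with an ordinary differential equation and apply Itô's formula to one explicit quadratic form. The nonlinear deterministic flow and its derivatives are never used.

## 1. Introduction

Fix an integer $n\ge1$, a mass $\mu>0$ and $a\in C_c^\infty((-1,1))$. For $\varepsilon\in(0,1]$ put
$$h=\sqrt\varepsilon,\qquad \sigma=\varepsilon^\gamma,\qquad \Lambda=(|\partial_x|/2\pi)^{1/2}.$$
Let $m$ be the increasing solution of $m''+m-m^{2n+1}=0$ with $m(\pm\infty)=\pm1$ and $m(0)=0$. Let $W$ be a cylindrical Wiener process on $L^2(\mathbb R)$, two-sided in time. We study
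$$\partial_tu=\Delta u+u-u^{\diamond(2n+1)}+\sigma\,a(h\,\cdot)\,\Lambda\dot W,\qquad u_0=m(\cdot-\xi_0/h).\tag{1}$$
The Wick power is taken with respect to the stationary solution of the linear equation with mass $\mu$; see §2.2.

**Theorem.** Let $\gamma>\frac12$, $\kappa\in(0,\gamma)$, $\xi_0\in\mathbb R$ and $0<\rho<\min\{\frac12,\gamma-\frac12\}$. There are continuous processes $\xi^\varepsilon$ and standard Brownian motions $B^\varepsilon$ such that the following hold for all $T,N>0$, uniformly in $\varepsilon\in(0,1]$.

1. The solution stays close to a translate of $m$:
$$\mathbb P\Big(\sup_{s\le T}\big\|u_{\varepsilon^{-2\gamma-1}s}-m(\cdot-\xi^\varepsilon_s/\sqrt\varepsilon)\big\|_{\mathcal C^{-\kappa}}>\varepsilon^{\gamma-\kappa}\Big)\lesssim\varepsilon^N .$$

2. Let $\bar\xi^\varepsilon$ be the solution, starting at $\xi_0$ and driven by $B=B^\varepsilon$, of
$$d\xi=\alpha_1a(\xi)\,dB+\alpha_2\,a(\xi)a'(\xi)\,ds.\tag{2}$$
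Then $\mathbb E\sup_{s\le T}|\xi^\varepsilon_s-\bar\xi^\varepsilon_s|^2\lesssim\varepsilon^{2\rho}$. In particular, $\xi^\varepsilon$ converges weakly in $C([0,T])$ to the solution of (2).

Here $\alpha_1=\|\Lambda m'\|_{L^2}/\|m'\|_{L^2}^2$, and $\alpha_2$ is the absolutely convergent integral given in Lemma 4.

### Previous results

For space-time white noise, interface limits of this kind are due to Funaki [F], Brassesco, De Masi and Presutti [BDP], and Brassesco, Buttà, De Masi and Presutti [BBDP]. Xu, Zhao and Zhou [XZZ] extended Funaki's method to all $\gamma>0$.

For the singular equation (1), the theorem above without the rate is Theorem 1.1 of Xu and Zhou [XZ]. To my knowledge theirs is the only previous proof. It applies Itô's formula to the asymptotic phase $\zeta$ of the nonlinear deterministic flow. It takes the differentiability of $\zeta$ and bounds on the kernels of $D\zeta$ and $D^2\zeta$ from [F, XZZ], and adds some twenty lemmas to control fractional derivatives of these kernels. It then computes two logarithmic divergences separately, at a mollification scale tied to $\varepsilon$, and finds that they cancel.

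### What is new

The contribution is the proof, which also gives the rate and an absolutely convergent formula for $\alpha_2$. It has three steps.

* **A differentiable phase (§3).** We move the frame by an ODE. This creates no Itô terms and shifts the zero eigenvalue of the linearised operator to $1$. Long-time stability then follows from a single Duhamel estimate.
* **One quadratic corrector (§4).** Up to cubic errors, the drift of the phase is a Wick-ordered quadratic form in the fluctuation. We remove it with a quadratic form built from the *linear* semigroup.
* **Cancellation by subtraction (§4).** The Itô correction and the Wick counterterm are the same quadratic expression in two heat kernels, up to a regular term. The difference of these kernels is bounded in $H^1$. So no divergence has to be computed, and $\Lambda$ can be estimated by a full derivative.

Gronwall's inequality finishes the proof. We use no result from the papers above, only textbook facts. Section 6 checks that our constants are those of [XZ]. Like [XZ], we do not treat $\gamma\le\frac12$.

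Several ideas are borrowed. The phase ODE is that of Stannat [S] and Krüger and Stannat [KS]; see also [HH] for stochastic moving frames. The corrector is a perturbed test function in the sense of [PSV], and nonlinear correctors to $\zeta$ appear in [XZZ]. Subtracting the linear solution is the device of Da Prato and Debussche [DD]. The use of reflection symmetry goes back to [F], and the cancellation itself was discovered in [XZ].

## 2. Preliminaries

### 2.1 Notation and standard facts

Fix $\eta$ with
$$0<\eta<\min\Big\{\kappa,\ \frac1{24n},\ \frac13\Big(\gamma-\frac12-\rho\Big)\Big\},\qquad\text{and put}\quad r=\varepsilon^{\gamma-\eta}\le h .$$
Implicit constants, and constants $c>0$, are deterministic. They do not depend on $\varepsilon$, on the mollification parameter $\delta$, or on the time and space variables. We may assume that $\varepsilon$ is small, since otherwise $\xi^\varepsilon\equiv\xi_0$ will do.

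The function $m$ is odd and $m'>0$. Both $m'$ and $1-m^2$ are Schwartz functions, because $(m')^2=1-m^2-(1-m^{2n+2})/(n+1)$ and this polynomial in $m$ has double zeros at $\pm1$. Put
$$\varphi=m'/\|m'\|_{L^2}^2\quad(\text{even}),\qquad \psi=n(2n+1)\,m^{2n-1}\varphi\quad(\text{odd}).$$

Let $P_t=e^{t\Delta}$, with kernel $q_t$. Let $\mathcal C^\alpha$ be the closure of $C_b^\infty$ in $B^\alpha_{\infty,\infty}(\mathbb R)$, with norm $\|\cdot\|_\alpha$. Translations act on it continuously and isometrically, and $P_t$ is strongly continuous. We will estimate $\|\cdot\|_{-\eta}$, which dominates each of the usual norms on $\mathcal C^{-\kappa}$.

We use the following standard facts [BCD, T].

* $\|P_tf\|_{\alpha'}\lesssim(1+t^{(\alpha-\alpha')/2})\|f\|_\alpha$ for $\alpha\le\alpha'$, and $\|P_tf\|_{L^\infty}\lesssim(1+t^{\alpha/2})\|f\|_\alpha$ for $\alpha<0$.
* $\|P_tf-f\|_{\alpha-\eta}\lesssim t^{\eta/2}\|f\|_\alpha$ and $\|f'\|_{\alpha-1}\lesssim\|f\|_\alpha$.
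* $H^{\alpha+1/2}\subset\mathcal C^\alpha$ and $\mathcal C^\eta\subset L^\infty$.
* $\mathcal C^{2\eta}$ is an algebra, $\|f_1f_2\|_{-\eta}\lesssim\|f_1\|_{-\eta}\|f_2\|_{2\eta}$, and multiplication by a $C_b^\infty$ function is bounded on every $\mathcal C^\alpha$.
* For $1/\eta<p<\infty$ we have $B^{1/p-\eta}_{p,p}\subset\mathcal C^{-\eta}$, that is,
$$\|f\|_{-\eta}^p\lesssim\int_0^1s^{(p\eta-1)/2}\,\|P_sf\|_{L^p}^p\,\frac{ds}s.\tag{3}$$

We also use Itô calculus in Hilbert spaces [DZ] and multiple Wiener integrals $I_k$ [N]. If $H_k(\cdot\,;c)$ is the Hermite polynomial with variance $c$, then $H_k(I_1(f);\|f\|_{L^2}^2)=I_k(f^{\otimes k})$. Moreover $\mathbb E I_k(f)^2\le k!\|f\|_{L^2}^2$, and all moments are equivalent on a fixed Wiener chaos.

### 2.2 Wick powers and the solution

Let
$$X_t=\sigma\int_{-\infty}^te^{-\mu(t-s)}P_{t-s}\big(a(h\,\cdot)\Lambda\,dW_s\big),\qquad \mathfrak c_\delta(x)=\mathbb E\,(P_\delta X_t(x))^2 .$$

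**Lemma 1.** Let $k\ge1$. Almost surely, $X^k_{t,\delta}:=H_k(P_\delta X_t;\mathfrak c_\delta)$ converges in $\mathcal C^{-\eta}$ as $\delta\to0$, locally uniformly in $t$. The limit $X^{\diamond k}$ is continuous and stationary. For all large $p$,
$$\mathbb E\sup_{t\in[0,1]}\|X_t^{\diamond k}\|_{-\eta}^p\lesssim h^{-1}\sigma^{kp}.$$

*Proof.* We insert an exponential weight to obtain decay in space. Let $\lambda=\pm h\sqrt{\mu/2}$. The function $e^{\lambda y}a(hy)$ and its derivative are bounded uniformly in $\varepsilon$. Multiplication by it is therefore uniformly bounded on $L^2$ and $H^1$, hence on $H^{1/2}$. So $Jf=\Lambda(e^{\lambda\cdot}a(h\,\cdot)f)$ is uniformly bounded from $\mathcal H=L^2(\mathbb R;H^{1/2})$ to $L^2(\mathbb R^2)$. We have
$$e^{k\lambda x}X^k_{t,\delta}(x)=\sigma^kI_k\big(J^{\otimes k}(\Gamma^x_{t,\delta})^{\otimes k}\big),\qquad \Gamma^x_{t,\delta}(s,y)=1_{s<t}\,e^{-\mu(t-s)}e^{\lambda(x-y)}q_{t-s+\delta}(x-y).$$
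The Fourier transform of $\Gamma^x_{t,\delta}$ in $y$ is $e^{-i\ell x}\Phi_{t,\delta}(s,\ell)$, where
$$\Phi_{t,\delta}(s,\ell)=1_{s<t}\,e^{\mu\delta}e^{-(t-s+\delta)b},\qquad b=\mu-(\lambda+i\ell)^2 .$$
Both $\operatorname{Re}b$ and $|b|$ are comparable to $1+\ell^2$. Take $(t,\delta),(t',\delta')\in[0,1]\times(0,1]$, and put $D=|t-t'|+|\delta-\delta'|$ and $\nu=\eta/(2k)$. Integrating in $s$ gives
$$\int|\Phi_{t,\delta}|^2ds\lesssim\frac1{1+\ell^2},\qquad\int|\Phi_{t,\delta}-\Phi_{t',\delta'}|^2ds\lesssim\min\Big\{D,\frac1{1+\ell^2}\Big\}\le\frac{D^\nu}{(1+\ell^2)^{1-\nu}} .$$

Let $Y=X^k_{t,\delta}-X^k_{t',\delta'}$, and let $f$ be a Gaussian test function. Bound $J^{\otimes k}$ by its norm, telescope the difference of tensor powers, and use Plancherel in $\mathcal H^{\otimes k}$. This gives
$$\mathbb E\langle e^{k\lambda\cdot}Y,f\rangle^2\lesssim\sigma^{2k}D^\nu\int_{\mathbb R^k}|\hat f(\ell_1+\dots+\ell_k)|^2\prod_{j}|\ell_j|^{\frac\eta k-1}d\ell_j=C\sigma^{2k}D^\nu\int|\hat f(\ell)|^2|\ell|^{\eta-1}d\ell .$$
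The last step uses $|\cdot|^{\alpha-1}*|\cdot|^{\alpha'-1}=C|\cdot|^{\alpha+\alpha'-1}$ for $\alpha,\alpha'>0$ with $\alpha+\alpha'<1$.

For $s\in(0,1]$ take $f(y)=e^{k\lambda(x-y)}q_s(x-y)$. Then $|\hat f(\ell)|\lesssim e^{-s\ell^2}$ and $\langle e^{k\lambda\cdot}Y,f\rangle=e^{k\lambda x}P_sY(x)$. Choosing $\lambda$ with the sign of $x$, we get
$$\mathbb E|P_sY(x)|^2\lesssim\sigma^{2k}D^\nu s^{-\eta/2}e^{-ch|x|}.$$
By equivalence of moments and (3), $\mathbb E\|Y\|_{-\eta}^p\lesssim h^{-1}\sigma^{kp}D^{p\nu/2}$ for $p>2/\eta$. The same bound without the factor $D^{p\nu/2}$ holds for $X^k_{t,\delta}$ itself. Kolmogorov's criterion in $(t,\delta)$ gives a continuous extension to $\delta=0$ and the stated bound. $\square$

As in [XZ], the solution of (1) is $u=X+z$, where $z_0=u_0-X_0$ and
$$\partial_tz=\Delta z+z+(1+\mu)X-u^{\diamond(2n+1)},\qquad u^{\diamond(2n+1)}:=\sum_{k=0}^{2n+1}\binom{2n+1}kX^{\diamond k}z^{2n+1-k}.\tag{4}$$
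Since $2\eta(2n+1)\le\frac14$, the mild form of (4) is a contraction on the unit ball of the norm $\sup_{t\le t_0}t^{2\eta}\|z_t\|_{2\eta}$ when $t_0$ is small. This gives a unique adapted solution on a maximal interval $[0,T_*)$. It is continuous in $\mathcal C^{-\eta}$, continuous in $\mathcal C^{2\eta}$ for $t>0$, and $t^{2\eta}\|z_t\|_{2\eta}\to0$ as $t\to0$. If $T_*<\infty$, then $\|z_t\|_{2\eta}$ is unbounded near $T_*$. We do not need global existence: any blow-up is counted in the exceptional event of the theorem.

Define the stopping time
$$\tau=\inf\{t\ge0:\ \|X_t^{\diamond k}\|_{-\eta}\ge r^k\text{ for some }1\le k\le2n+1\}.$$
Apply Lemma 1 and Markov's inequality on each unit time interval. Since $\sigma/r=\varepsilon^\eta$ and $p$ is arbitrary,
$$\mathbb P(\tau\le\varepsilon^{-2\gamma-1}T)\lesssim\varepsilon^N\quad\text{for all }T,N.\tag{5}$$

### 2.3 The linear semigroup

Let $\mathcal A=-\Delta-1+(2n+1)m^{2n}$, and add to it the orthogonal projection onto $m'$:
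$$\mathcal Lf=\mathcal Af+\langle f,\varphi\rangle m'=(-\Delta+2n-K)f,\qquad Kf=(2n+1)(1-m^{2n})f-\langle f,\varphi\rangle m'.$$
By Weyl's theorem, $\mathcal A$ has essential spectrum $[2n,\infty)$ on $L^2$. Since $\mathcal Am'=0$ and $m'>0$, its lowest eigenvalue is $0$ and is simple. Hence $\mathcal L\ge c>0$ on $L^2$, and $\mathcal L\varphi=\varphi$.

The operator $K$ is bounded on $L^2$ and on each $\mathcal C^\alpha$. So $S_t=e^{-t\mathcal L}$ is defined on all these spaces as a bounded perturbation of $S_t^0=e^{-2nt}P_t$, and
$$S_t-S_t^0=\int_0^tS_{t-s}KS_s^0\,ds=\int_0^tS^0_{t-s}KS_s\,ds.\tag{6}$$
Let $G_t^x$ be $S_t$ applied to the Dirac mass at $x$. By symmetry, $S_tf(x)=\langle G_t^x,f\rangle$. Put
$$\bar G_t^x=e^{-\mu t}q_t(\cdot-x),\qquad\|f\|_*=\|(1+y^2)f\|_{L^2}+\|(1+y^2)f'\|_{L^2}.$$

**Lemma 2.**

(a) If $-2<\alpha<0$, $\alpha\le\alpha'$ and $|\alpha'|\le\frac12$, then $\|S_tf\|_{\alpha'}\lesssim t^{(\alpha-\alpha')/2}e^{-ct}\|f\|_\alpha$.

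(b) We have $\|S_tf\|_*\lesssim e^{-ct}\|f\|_*$, and
$$\|\bar G_t^x\|_*\lesssim(1+x^2)\,t^{-3/4}e^{-ct},\qquad\|G_t^x-\bar G_t^x\|_*\lesssim(1+x^2)\,e^{-ct}.$$

*Proof.* Since $\|f\|_{H^1}^2\lesssim\langle\mathcal Lf,f\rangle$, the spectral theorem gives $\|S_t\|_{L^2\to H^1}\lesssim t^{-1/2}e^{-ct}$. As $H^1\subset L^\infty$, duality gives $\|G_t^x\|_{L^2}\lesssim t^{-1/2}e^{-ct}$.

(a) The bound holds for $S^0_t$. Also $K$ maps $L^\infty$ to $L^2$, and $H^1\subset\mathcal C^{\alpha'}$. So the first formula in (6) gives
$$\|(S_t-S_t^0)f\|_{\alpha'}\lesssim e^{-ct}\|f\|_\alpha\int_0^t(t-s)^{-1/2}s^{\alpha/2}ds\lesssim t^{(1+\alpha)/2}e^{-ct}\|f\|_\alpha .$$
This suffices after decreasing $c$.

(b) Young's inequality and $1+(y+y')^2\le2(1+y^2)(1+y'^2)$ give
$$\|P_tf\|_*\lesssim(1+t)\min\big\{\|f\|_*,\ (1+t^{-1/2})\|(1+y^2)f\|_{L^2}\big\}.\tag{7}$$
Also $\|(1+y^2)Kf\|_{L^2}\lesssim\|f\|_{L^2}$. So the second formula in (6) gives
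$$\|(S_t-S_t^0)f\|_*\lesssim\int_0^t(t-s)^{-1/2}e^{-c(t-s)}\|S_sf\|_{L^2}\,ds .$$
This proves the first claim. Applied to the Dirac mass, it gives $\|G_t^x-e^{-2nt}q_t(\cdot-x)\|_*\lesssim e^{-ct}$. The other two claims now follow from
$$\|q_t(\cdot-x)\|_*\lesssim(1+x^2)(t^{-3/4}+t^{3/4}),\qquad|e^{-2nt}-e^{-\mu t}|\lesssim te^{-ct}.\qquad\square$$

## 3. The moving frame

Define the phase $\theta$ and the fluctuation $v$ by
$$\dot\theta_t=-\langle u_t,\varphi(\cdot-\theta_t)\rangle,\qquad\theta_0=\xi_0/h,\qquad v_t=u_t(\cdot+\theta_t)-m .$$
The right side of the ODE is continuous, and it is globally Lipschitz in $\theta$, locally uniformly in $t<T_*$. So $\theta$ is adapted and $C^1$ on $[0,T_*)$. We have $v_0=0$, and $\dot\theta=-\langle v,\varphi\rangle$ because $\langle m,\varphi\rangle=0$.

Put $\tilde X^{\diamond k}_t=X_t^{\diamond k}(\cdot+\theta_t)$ and $w_t=z_t(\cdot+\theta_t)-m$, so that $v=\tilde X+w$. Define
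$$v^{\diamond k}=\sum_{j=0}^k\binom kj\tilde X^{\diamond j}w^{k-j},\qquad\mathcal N=\sum_{k=2}^{2n+1}\binom{2n+1}km^{2n+1-k}v^{\diamond k}.$$
By the binomial theorem, $u^{\diamond(2n+1)}(\cdot+\theta)=m^{2n+1}+(2n+1)m^{2n}v+\mathcal N$. The motion of the frame adds $\dot\theta(m'+w')$ to (4), and the term $\dot\theta m'$ turns $\mathcal A$ into $\mathcal L$. Thus
$$\partial_tw=-\mathcal Lw+U,\qquad U=(K+\mu-2n)\tilde X-\langle v,\varphi\rangle w'-\mathcal N,\qquad w_0=-\tilde X_0.\tag{8}$$

**Lemma 3.** For small $\varepsilon$, the solution does not blow up at or before $\tau$. For $0<t\le\tau$ and $2\le k\le2n+1$,
$$\|v_t\|_{-\eta}\lesssim r,\qquad\|w_t\|_{2\eta}\lesssim r(1+t^{-2\eta}),\qquad\|v_t^{\diamond k}\|_{-\eta}\lesssim r^k(1+t^{-1/4}).$$

*Proof.* We may assume $\tau>0$. For $t<\tau\wedge T_*$ let
$$A(t)=\sup_{0<s\le t}\frac{\|w_s\|_{2\eta}}{1+s^{-2\eta}}.$$
This function is continuous, and $A(0+)=0$. Suppose $A=A(t)\le1$. For $s\le t$ the product estimates give
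$$\|v_s^{\diamond k}\|_{-\eta}\lesssim(r+A)^k(1+s^{-2\eta})^k\quad(1\le k\le 2n+1),\qquad\|U_s\|_{-1}\lesssim(r+A^2)(1+s^{-1/4}).$$
Apply Duhamel's formula to (8) and use Lemma 2(a). For $\alpha'\in\{-\eta,2\eta\}$,
$$\|w_t\|_{\alpha'}\lesssim t^{-(\alpha'+\eta)/2}\,r+(r+A^2)\int_0^t(t-s)^{-(1+\alpha')/2}e^{-c(t-s)}(1+s^{-1/4})\,ds .$$
The integral is bounded uniformly in $t$, since $\frac12+\eta+\frac14<1$.

Taking $\alpha'=2\eta$, we get $A\le C_0(r+A^2)$ as long as $A\le1$. For small $r$, continuity then prevents $A$ from reaching $2C_0r$. This excludes blow-up and proves the last two bounds. Taking $\alpha'=-\eta$ proves the first. $\square$

We next write the equation for $v$. Put $g_t(y)=a(h\theta_t+hy)$ and define
$$\langle\tilde W_t,f\rangle=\int_0^t\langle f(\cdot-\theta_{s\wedge\tau}),dW_s\rangle .$$
Translations are unitary, so $\tilde W$ is a cylindrical Wiener process by Lévy's theorem.

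Test (1) against $f(\cdot-\theta_t)$, with $f$ a Schwartz function. This test function is adapted and $C^1$ in $t$, so the ordinary product rule applies. On $[0,\tau]$ we obtain
$$dv=(-\mathcal Lv+F)\,dt+dM,\qquad F=-\langle v,\varphi\rangle v'-\mathcal N,\qquad dM=\sigma g_t\Lambda\,d\tilde W.\tag{9}$$
Here $M$ is a continuous $H^{-2}$-valued martingale. Indeed $g_t\Lambda:L^2\to H^{-2}$ is Hilbert–Schmidt, because $(1+\ell^2)^{-1}|\hat g_t(\ell-\ell')||\ell'|^{1/2}$ is square integrable and independent of $t$. Lemma 3 and the embedding $H^{-1/2}\subset\mathcal C^{-1}$ give
$$\|F_t\|_{-1-\eta}\lesssim r^2(1+t^{-1/4}),\qquad\|g_t\Lambda e\|_{-1}\lesssim\|e\|_{L^2}.\tag{10}$$

Now test (9) against $\varphi$. Using $\mathcal L\varphi=\varphi$, $\dot\theta=-\langle v,\varphi\rangle$, and Lemma 3 for the terms of $\mathcal N$ with $k\ge3$, we find
$$d\big(\theta-\langle v,\varphi\rangle\big)=\Big[Q^\diamond_t+O\big(r^3(1+t^{-1/4})\big)\Big]dt-\langle dM,\varphi\rangle,\tag{11}$$
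where
$$Q_t^\diamond=\langle v_t^{\diamond2},\psi\rangle-\langle v_t,\varphi\rangle\langle v_t,\varphi'\rangle .$$
It remains to average $Q^\diamond$ in time.

## 4. The quadratic corrector

Let $Q$ be the symmetric bilinear form on $L^\infty$ with $Q(f,f)=\langle f^2,\psi\rangle-\langle f,\varphi\rangle\langle f,\varphi'\rangle$. Define
$$\chi(f_1,f_2)=\int_0^\infty Q(S_sf_1,S_sf_2)\,ds .$$
By Lemma 2(a) with $\alpha'=\eta$, the integrand is $O\big(s^{-1/2-2\eta}e^{-cs}\|f_1\|_{-\eta}\|f_2\|_{-1-\eta}\big)$. Hence
$$|\chi(f_1,f_2)|\lesssim\|f_1\|_{-\eta}\|f_2\|_{-1-\eta}.\tag{12}$$
In particular $\chi(v,v)$ needs no renormalisation. Integrating $\frac d{ds}Q(S_sf,S_sf)$ gives
$$2\chi(f,\mathcal Lf)=Q(f,f)\qquad\text{for }f\in C_b^\infty.\tag{13}$$

We now define the quantity that will be the average of $Q^\diamond/\sigma^2$. Let $\delta\in[0,1]$, and let $g\in C^1$ satisfy $[g]:=\sup_y(|g|+|g'|)/(1+y^2)<\infty$. Put
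$$E_g^\delta(f_1,f_2)=\big\langle\Lambda(gP_\delta f_1),\Lambda(gP_\delta f_2)\big\rangle,$$
$$\beta_\delta(g)=\int_0^\infty\Big\{\int_{\mathbb R}\psi(x)\big[E_g^\delta(G_s^x,G_s^x)-E_g^\delta(\bar G_s^x,\bar G_s^x)\big]dx-E_g^\delta(S_s\varphi,S_s\varphi')\Big\}ds,\tag{14}$$
and write $\beta=\beta_0$.

**Lemma 4.** The integral (14) converges absolutely, $|\beta_\delta(g)|\lesssim[g]^2$, and $\beta_\delta(g)\to\beta(g)$ as $\delta\to0$. Define
$$\alpha_2=\beta(1+y),$$
the value of $\beta$ on the function $y\mapsto1+y$. Then, uniformly in $\xi\in\mathbb R$,
$$\beta\big(a(\xi+h\,\cdot)\big)=h\,\alpha_2\,a(\xi)a'(\xi)+O(h^2).$$

*Proof.* Since $\|\Lambda f\|_{L^2}\le\|f\|_{H^1}$, (7) gives $|E^\delta_g(f_1,f_2)|\lesssim[g]^2\|f_1\|_*\|f_2\|_*$. The square bracket in (14) equals $E_g^\delta(G_s^x-\bar G_s^x,\,G_s^x+\bar G_s^x)$. By Lemma 2(b) it is
$$O\big([g]^2(1+x^2)^2s^{-3/4}e^{-cs}\big),$$
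and the last term of (14) is $O([g]^2e^{-cs})$. This proves absolute convergence and the bound. By (7) and density, $P_\delta$ is strongly continuous for $\|\cdot\|_*$. So $\beta_\delta(g)\to\beta(g)$ by dominated convergence.

Reflection in space commutes with $\Lambda$, $P_s$ and $S_s$. Since $\psi$ and $\varphi'$ are odd and $\varphi$ is even, $\beta(g(-\,\cdot))=-\beta(g)$. As $\beta$ is a quadratic form, it follows that $\beta(1)=\beta(y)=0$. Therefore $\beta(b_0+b_1y)=b_0b_1\alpha_2$ for all real $b_0,b_1$.

Finally, $a(\xi+hy)=a(\xi)+ha'(\xi)y+\tilde g(y)$ with $[\tilde g]\lesssim h^2$. The last claim follows because the quadratic form $\beta$ is bounded. $\square$

**Lemma 5.** On $[0,\tau]$,
$$d\chi(v,v)=\big[-Q_t^\diamond+\sigma^2\beta(g_t)+2\chi(v,F)\big]dt+2\chi(v,dM).\tag{15}$$

*Proof.* Keep $\varepsilon$ fixed and let $v^\delta=P_\delta v$ with $\delta\in(0,1]$. By (9),
$$dv^\delta=(-\mathcal Lv^\delta+F^\delta)\,dt+P_\delta\,dM,\qquad F^\delta=P_\delta F+P_\delta Kv-KP_\delta v .$$
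So $v^\delta$ is the sum of an absolutely continuous $\mathcal C^{-\eta}$-valued process and a martingale in the Hilbert space $H^1\subset\mathcal C^{-\eta}$. Expand $\chi(v^\delta,v^\delta)$ bilinearly. Use the Hilbert space Itô formula for the term that is quadratic in the martingale, and the product rule for the others. With (13), this gives
$$d\chi(v^\delta,v^\delta)=\big[-Q(v^\delta,v^\delta)+\mathcal I^\delta_t+2\chi(v^\delta,F^\delta)\big]dt+2\chi(v^\delta,P_\delta\,dM).\tag{16}$$
Here $\mathcal I^\delta_t=\sigma^2\sum_i\chi\big(P_\delta(g_t\Lambda e_i),P_\delta(g_t\Lambda e_i)\big)$, for an orthonormal basis $(e_i)$ of $L^2$.

We compare $\mathcal I^\delta_t$ with the Wick counterterm. Since $\langle P_\delta(g\Lambda e_i),f\rangle=\langle e_i,\Lambda(gP_\delta f)\rangle$, Parseval's identity gives
$$\mathcal I_t^\delta=\sigma^2\int_0^\infty\Big\{\int\psi(x)E^\delta_{g_t}(G_s^x,G_s^x)\,dx-E^\delta_{g_t}(S_s\varphi,S_s\varphi')\Big\}ds .$$
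For $\delta>0$ the sums and integrals converge absolutely, by Lemma 2(b) and because $P_\delta\bar G_s^x=e^{-\mu s}q_{s+\delta}(\cdot-x)$. On the other hand, the Itô isometry for $X$ gives the deterministic identity
$$\mathfrak c_\delta(x+\vartheta)=\sigma^2\int_0^\infty E^\delta_{a(h\vartheta+h\cdot)}(\bar G_s^x,\bar G_s^x)\,ds\qquad(x,\vartheta\in\mathbb R).$$
Take $\vartheta=\theta_t$ and subtract. By (14),
$$\mathcal I_t^\delta=\langle\mathfrak c_\delta(\cdot+\theta_t),\psi\rangle+\sigma^2\beta_\delta(g_t).\tag{17}$$

Now let $\delta\to0$ in (16). For $0<t\le\tau$, Lemma 1 and the product estimate give
$$(v^\delta_t)^2-\mathfrak c_\delta(\cdot+\theta_t)=X^2_{t,\delta}(\cdot+\theta_t)+2(P_\delta\tilde X_t)(P_\delta w_t)+(P_\delta w_t)^2\longrightarrow v_t^{\diamond2}\quad\text{in }\mathcal C^{-\eta}.$$
By (17) and Lemma 4, therefore,
$$-Q(v^\delta_t,v^\delta_t)+\mathcal I_t^\delta\longrightarrow-Q_t^\diamond+\sigma^2\beta(g_t).$$
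Also $v^\delta\to v$ in $\mathcal C^{-\eta}$ and $F^\delta\to F$ in $\mathcal C^{-1-\eta}$. By (12), $\chi(v^\delta,v^\delta)\to\chi(v,v)$ and $\chi(v^\delta,F^\delta)\to\chi(v,F)$. On bounded time intervals, Lemmas 1, 3 and 4 bound the drift in (16) by a random multiple of $1+t^{-1/4}$, uniformly in $\delta$. So its time integral converges almost surely.

Finally, by (10), (12) and $\|P_\delta f-f\|_{-1-\eta}\lesssim\delta^{\eta/2}\|f\|_{-1}$, the functionals $e\mapsto\chi(v^\delta_t,P_\delta(g_t\Lambda e))$ on $L^2$ have norm $O(r)$ and converge in norm to $e\mapsto\chi(v_t,g_t\Lambda e)$. So the stochastic integrals converge in $L^2(\mathbb P)$. $\square$

## 5. Proof of the theorem

Note that $\varepsilon^{-2\gamma-1}=(\sigma h)^{-2}$ and $\alpha_1=\|\Lambda\varphi\|_{L^2}$. Define
$$\xi_s^\varepsilon=h\,\theta_{(s/(\sigma h)^2)\wedge\tau},\qquad B_s^\varepsilon=-\frac{\sigma h}{\alpha_1}\big\langle\tilde W_{s/(\sigma h)^2},\Lambda\varphi\big\rangle,\qquad\hat\tau=(\sigma h)^2\tau .$$
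Then $\xi^\varepsilon$ is continuous and $B^\varepsilon$ is a standard Brownian motion in the time-changed filtration.

**Part 1.** For $t\le\tau$, Lemma 3 gives
$$\|u_t-m(\cdot-\theta_t)\|_{-\eta}=\|v_t\|_{-\eta}\lesssim\varepsilon^{\gamma-\eta}.$$
Since $\eta<\kappa$, Part 1 follows from (5).

**Part 2.** Let $\Theta=\theta-\langle v,\varphi\rangle+\chi(v,v)$, and add (11) and (15). The term $Q^\diamond$ cancels, and $\chi(v,F)=O(r^3(1+t^{-1/4}))$ by (10), (12) and Lemma 3. By Lemma 4, on $[0,\tau]$,
$$d\Theta=\sigma^2h\,\alpha_2\,(aa')(h\theta)\,dt-\sigma a(h\theta)\langle d\tilde W,\Lambda\varphi\rangle+O\big(\sigma^2h^2+r^3(1+t^{-1/4})\big)dt+d\mathcal M,\tag{18}$$
where
$$d\mathcal M=-\sigma\big\langle d\tilde W,\Lambda\big((g_t-a(h\theta_t))\varphi\big)\big\rangle+2\sigma\chi(v,g_t\Lambda\,d\tilde W).$$
We have $\|(g_t-a(h\theta_t))\varphi\|_{H^1}\lesssim h$. Together with (10) and (12), this gives $d[\mathcal M]\lesssim\sigma^2(h^2+r^2)\,dt$.

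Multiply (18) by $h$ and integrate up to time $(s/(\sigma h)^2)\wedge\tau$. We obtain
$$\xi^\varepsilon_s=\xi_0+\alpha_2\int_0^{s\wedge\hat\tau}(aa')(\xi^\varepsilon_{s'})\,ds'+\alpha_1\int_0^{s\wedge\hat\tau}a(\xi^\varepsilon_{s'})\,dB^\varepsilon_{s'}+R_s .$$
For $s\le T$, the remainder $R_s$ has three parts:

* the boundary term $h(\theta-\Theta)=O(hr)$;
* the martingale $h\mathcal M$, whose quadratic variation is $O(h^2+r^2)$;
* the drift error, which is $O\big(h+r^3/(\sigma^2h)\big)=O\big(\varepsilon^{1/2}+\varepsilon^{\gamma-1/2-3\eta}\big)$.

The last term is the reason for the hypothesis $\gamma>\frac12$. Doob's inequality and the choice of $\eta$ give $\mathbb E\sup_{s\le T}R_s^2\lesssim\varepsilon^{2\rho}$. The integrands above are bounded, so by (5) this estimate still holds when $s\wedge\hat\tau$ is replaced by $s$.

Subtract the equation for $\bar\xi^\varepsilon$. Since $a$ and $aa'$ are bounded and Lipschitz, the function $e(s)=\mathbb E\sup_{s'\le s}|\xi^\varepsilon_{s'}-\bar\xi^\varepsilon_{s'}|^2$ is finite, and Doob's inequality gives
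$$e(s)\lesssim\varepsilon^{2\rho}+\int_0^se(s')\,ds'\qquad(s\le T).$$
By Gronwall's inequality, $e(T)\lesssim\varepsilon^{2\rho}$. The law of $\bar\xi^\varepsilon$ does not depend on $\varepsilon$, so weak convergence follows. $\blacksquare$

## 6. The constants agree with those of Xu and Zhou

This section only compares formulas and is not used in the proof. In [XZ], $\alpha_1=\|\Lambda D\zeta(m)\|_{L^2}$ with $D\zeta(m)=-\varphi$, which is our $\alpha_1$.

Their $\alpha_2$ is defined in [XZ, §4.5 and §5.2]. In our notation, where $\delta$ is the square of theirs, it is
$$\lim_{\delta\to0}\Big\{\int\Lambda^{\otimes2}\big((y_1+y_2)P_\delta^{\otimes2}Z\big)(y,y)\,dy-2C_\delta\int x\psi(x)\,dx\Big\}.\tag{19}$$
Here $C_\delta=\int_0^\infty e^{-2\mu s}\|\Lambda q_{s+\delta}\|_{L^2}^2ds$, and $Z=\frac12D^2\zeta(m)$ is the kernel of the quadratic form $\int_0^\infty\langle(e^{-s\mathcal A}f)^2,\psi\rangle\,ds$.

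First, $Z$ is the kernel of $\chi$. Write $f=bm'+f^\perp$ with $f^\perp\perp m'$, and put $f_s=e^{-s\mathcal A}f^\perp$ and $j(s)=\langle f_s,\varphi'\rangle$. Then
$$e^{-s\mathcal A}f=bm'+f_s,\qquad S_sf=be^{-s}m'+f_s .$$
Differentiating $\mathcal A\varphi=0$ gives $\mathcal A\varphi'=-2\psi m'$, so $j'=2\langle m'f_s,\psi\rangle$. By parity, $\langle(m')^2,\psi\rangle=\langle m',\varphi'\rangle=0$. Hence
$$\langle(e^{-s\mathcal A}f)^2,\psi\rangle=\langle f_s^2,\psi\rangle+b\,j',\qquad Q(S_sf,S_sf)=\langle f_s^2,\psi\rangle+b\,(e^{-s}j)'.$$
These two expressions have the same integral over $(0,\infty)$, which proves the claim.

Consequently, for $\delta>0$, (14) reads
$$\beta_\delta(g)=\int\Lambda^{\otimes2}\big(g^{\otimes2}P_\delta^{\otimes2}Z\big)(y,y)\,dy-\int\psi(x)\int_0^\infty E_g^\delta(\bar G_s^x,\bar G_s^x)\,ds\,dx .$$
Take $g=1+y$. Since $Z(-y_1,-y_2)=-Z(y_1,y_2)$, only the part $y_1+y_2$ of $g^{\otimes2}$ contributes to the first term. In the second term write $g=(1+x)+(y-x)$. By parity, the inner integral is $(1+x)^2C_\delta$ plus a constant independent of $x$. Since $\psi$ is odd, integrating against $\psi$ leaves $2C_\delta\int x\psi$. So the expression in braces in (19) is exactly $\beta_\delta(1+y)$, which tends to our $\alpha_2$ by Lemma 4.

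## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BBDP] S. Brassesco, P. Buttà, A. De Masi, E. Presutti, Interface fluctuations and couplings in the D=1 Ginzburg–Landau equation with noise, *J. Theoret. Probab.* 11 (1998), 25–80.

[BDP] S. Brassesco, A. De Masi, E. Presutti, Brownian fluctuations of the interface in the D=1 Ginzburg–Landau equation with noise, *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995), 81–118.

[DD] G. Da Prato, A. Debussche, Strong solutions to the stochastic quantization equations, *Ann. Probab.* 31 (2003), 1900–1916.

[DZ] G. Da Prato, J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, 2nd ed., Cambridge University Press, 2014.

[F] T. Funaki, The scaling limit for a stochastic PDE and the separation of phases, *Probab. Theory Related Fields* 102 (1995), 221–288.

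[HH] C. H. S. Hamster, H. J. Hupkes, Travelling waves for reaction-diffusion equations forced by translation invariant noise, arXiv:1906.01844.

[KS] J. Krüger, W. Stannat, A multiscale-analysis of stochastic bistable reaction-diffusion equations, *Nonlinear Anal.* 162 (2017), 197–223.

[N] D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.

[PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, Martingale approach to some limit theorems, in *Papers from the Duke Turbulence Conference*, Duke University, 1977.

[S] W. Stannat, Stability of travelling waves in stochastic bistable reaction-diffusion equations, arXiv:1404.3853.

[T] H. Triebel, *Theory of Function Spaces II*, Birkhäuser, 1992.

[XZ] W. Xu, S. Zhou, Interface fluctuations for 1D stochastic Allen–Cahn equation – singular regime, arXiv:2508.15319.

[XZZ] W. Xu, W. Zhao, S. Zhou, Interface fluctuations for 1D stochastic Allen–Cahn equation revisited, arXiv:2402.19070.
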